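\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\bits}{\{0,1\}}
\newcommand{\NA}{\mathsf{NA}}
\newcommand{\LB}{\mathsf{LB}}
\newcommand{\WM}{\mathsf{W}}
\newcommand{\SM}{\mathsf{S}}
\newcommand{\AD}{\mathsf{AD}}

\title{Tight Adaptivity Gaps in the Huge Object Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Huge Object model, a test draws samples from a distribution over $\bits^n$ and pays for each bit that it reads. Adar and Fischer classified such tests by the number of samples that they hold at once, either in a sliding window (weak memory) or by free choice (strong memory). They proved that weak $(k+1)$-memory is exponentially more powerful than strong $k$-memory at distance $\eps=\Theta(1/k)$.

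We determine the size of this gap. Losing the extra sample can raise the query complexity from $q$ to $2^{(1+o(1))q/(2k+1)}$, already at $\eps=1/10$, and never to more. We also show that the largest gap between strong $2$-memory and weak $k$-memory is $2^{(1+o(1))q/3}$ for every $k$, and that the largest gap between full adaptivity and strong $k$-memory is $2^{q/(k+\Theta(\sqrt k))}$. In terms of the string length, we improve the lower bound against strong $k$-memory from $\Omega(n^{1/(2k)})$ to $\Omega(n^{1-\gamma})$, for any $\gamma>0$, while keeping a logarithmic weak $(k+1)$-memory test. Our results answer all the open problems listed by Adar and Fischer.
\end{abstract}

\section{Introduction}

A property test has to tell inputs that have a property from inputs that are far from it, while seeing very little of the input. A test for strings chooses a few positions and reads them. A test for distributions receives a few independent samples and sees each of them whole.

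Goldreich and Ron \cite{GR22} introduced the Huge Object model for the case where the samples are themselves too long to read. A test in this model draws samples and then queries them, so it matters whether its queries may depend on earlier answers. Chakraborty, Fischer, Ghosh, Mishra and Sen \cite{CFGMS23} showed that this dependence can save exponentially many queries. Adar, Fischer and Levi \cite{AFL24} studied its effect on testing the support size.

Adar and Fischer \cite{AF24} found a hierarchy of models between the non-adaptive and the fully adaptive ones. Unlike the hierarchy of Canonne and Gur for strings \cite{CG18}, which counts rounds of queries, theirs restricts how a test moves between samples. This paper asks how far apart its levels are.

\subsection{The cost of bounded memory in the Huge Object model}

A $k$-memory algorithm remembers every answer that it gets, but has access to only $k$ samples at a time. To make room for a new sample, a \emph{weak} algorithm gives up its oldest one, and a \emph{strong} algorithm gives up whichever it likes.

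The hierarchy theorem of \cite{AF24} gives a property that has a weak $(k+1)$-memory $\eps$-test with $O(\eps^{-k-1}k\log n)$ queries, but needs $\Omega(n^{1/(2k)})$ queries with strong $k$-memory at $\eps=\frac1{6(k+1)}$. That paper leaves three questions.
\begin{enumerate}
\item Does a separation hold at a distance that is independent of $k$? This is conjectured there for memories whose sizes differ by a constant factor.
\item Is strong memory more powerful than weak memory, and can a longer window always make up for the difference?
\item Can one property separate full adaptivity from all constant memories?
\end{enumerate}
We know of no later progress on these questions, and of no bound on the gaps beyond the trivial one, that $q$ adaptive queries can be replaced by $2^q$ non-adaptive ones.

We answer all three. We also show that the trivial bound is never tight against a bounded memory, because a sample that was dropped can often be replaced by a new one that looks the same. This leads to general simulations, which our separations match.

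\subsection{Organization of the paper}

Section \ref{sec:prelim} defines the models, and Section \ref{sec:overview} states the results and explains the ideas. Section \ref{sec:tools} develops the tools for simulating tests and for building properties. Sections \ref{sec:low}--\ref{sec:full} apply them to the models, from the weakest to the strongest.

\section{Foundational preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and $\log$ is to base $2$.

\subsection{The testing model}

The distance between strings is the normalized Hamming distance. The distance between two distributions over $\bits^n$ is the earth mover's distance: the minimum, over all couplings, of the expected distance between the two strings. A \emph{property} consists of a compact set of distributions over $\bits^n$ for each $n$. A distribution is \emph{$\eps$-far} from it if its distance from every member exceeds $\eps$.

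\begin{definition}[Test]
An \emph{$\eps$-test} queries bits of independent samples from an unknown distribution $P$. With probability above $\frac23$, it accepts if $P$ has the property and rejects if $P$ is $\eps$-far from it. It is \emph{one-sided} if it always accepts in the first case.
\end{definition}

\subsection{Restricted models}

A randomized algorithm is a distribution over decision trees, and a model is a restriction on these trees. The following models are those of \cite{AF24}.

\begin{definition}[Models]
An algorithm is
\begin{itemize}
\item \emph{non-adaptive} ($\NA$) if its queries do not depend on any answers;
\item \emph{locally-bounded} ($\LB$) if its queries to a sample depend only on answers from that sample;
\item \emph{weak $k$-memory} ($\WM_k$) if, after querying the $i$th sample, it only queries samples of index greater than $i-k$;
\item \emph{strong $k$-memory} ($\SM_k$) if it holds at most $k$ samples at a time, queries only those, and never gets back a sample that it has dropped;
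\item \emph{fully adaptive} ($\AD$) if it is unrestricted.
\end{itemize}
The model $\WM_1=\SM_1$ is called \emph{forward-only}. We have $\NA\subseteq\LB\subseteq\WM_1$ and $\WM_k\subseteq\SM_k\subseteq\AD$.
\end{definition}

\begin{definition}[Gap exponent]
For models $\mathsf A$ and $\mathsf B$, let $g(\mathsf A,\mathsf B)$ be the infimum of all $\alpha\ge0$ for which the following holds. For every property, every $n$ and every $\eps$, an $\eps$-test in $\mathsf A$ with $q$ queries implies an $\eps$-test in $\mathsf B$ with $O(2^{\alpha q})$ queries. The hidden constant depends only on $\alpha$ and the two models.
\end{definition}

Making all the queries of a decision tree at once shows that $g\le1$ for every pair of our models.

\section{Overview of results and methods}\label{sec:overview}

\begin{theorem}[Main theorem]\label{th:main}
For every $k\ge1$:
\begin{enumerate}
\item $g(\WM_{k+1},\SM_k)=g(\SM_{k+1},\SM_k)=\dfrac1{2k+1}$.
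\item $g(\SM_2,\WM_k)=g(\AD,\WM_k)=\dfrac13$.
\item $\dfrac1{k+2\sqrt k+2}\le g(\AD,\SM_k)\le\dfrac1{k+\max\{2,\lfloor\sqrt k/20\rfloor\}}$.
\item $g(\LB,\NA)=g(\WM_1,\LB)=1$.
\end{enumerate}
Each lower bound comes from a property that has a one-sided $\eps$-test with $\poly(\eps^{-1})\log n$ queries in the first model, for every $\eps$, while even a two-sided $\frac1{10}$-test in the second model needs $n^{\Omega(1)}$ queries. Each upper bound preserves one-sided error.
\end{theorem}

Item 1 answers the first question, for memories that differ by a single sample. Item 2 answers the second: no window of constant length can replace two freely managed samples. The next theorem answers the third, with the best possible dependence on $k$.

\begin{theorem*}(Informal statement of Theorem \ref{th:all})
There is a property with a logarithmic fully adaptive test whose strong $k$-memory complexity at $\eps=\frac1{10}$ is $n^{\Theta(1/k)}$, for all $k\le\sqrt{\log n}$ at once.
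\end{theorem*}

A separation can also be measured against $n$. Reading every queried sample in full turns a $q$-query test into a forward-only one with $qn$ queries, so the following is optimal up to the arbitrarily small $\gamma$.

\begin{theorem*}(Informal statement of Theorem \ref{th:linear})
For every $k$ and $\gamma>0$ there is a property with a logarithmic weak $(k+1)$-memory test, for which a strong $k$-memory $\frac1{10}$-test needs $\Omega(n^{1-\gamma})$ queries.
\end{theorem*}

\subsection*{Simulations}

A sample that has answered at most $L$ queries need not be held. About $2^L$ draws suffice, on average, to find another one that gives the same answers. Resampling from the posterior in this way was used by Joseph, Mao, Neel and Roth \cite{JMNR19} for locally private protocols. A sample that will get at most $L$ more queries need not be held either, since we can try all of its $2^L$ future answers. This is a form of the query foresight of \cite{AF24}.

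Thus a budget of $2^L$ covers both the first $L$ and the last $L$ queries to a sample. Our simulations schedule the two devices so that their costs add up rather than multiply.

\subsection*{Separations}

Every sample contains the same word $c$, and the property essentially says that $c$ lies in a code that is hard to test. A PCP of proximity for this claim is stored in a part of the samples that has negligible weight. This layout is due to Fischer and Fortnow \cite{FF06}; see also \cite{BFLR20}. We share the proof among the samples so that only the stronger model can read it. The distance then comes from $c$ and is independent of $k$. Moreover, the test pays only once for gaining access to the proof, which is what gives exact constants.

For item 1, the proof is split into $k$ parity shares, indexed by the keys of the samples that hold them, as in the parity property of \cite{AF24}. The location of the shares is a password that only a $(k+1)$st sample can supply. To withstand $2^L$ queries we need $k$ keys of $2L$ bits and one password of $L$ bits, for a total of $(2k+1)L$.

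\subsubsection*{Remaining open problems}

We do not determine the coefficient of $\sqrt k$ in item 3, or the exponent $g(\WM_{k+1},\WM_k)$ for $k\ge2$. We also do not know whether $\Omega(n^{1-\gamma})$ can be improved to $\Omega(n)$.

\section{Additional preliminaries}\label{sec:tools}

\subsection{Simulation building blocks}\label{sec:simtools}

Fix a decision tree $T$ that makes exactly $q$ queries, called \emph{steps}, and number its samples in order of first use. To \emph{simulate} $T$ is to output a leaf with exactly the distribution that $T$ gives, for every input $P$. If all the trees of a test can be simulated with $C$ expected queries, then we get a test with $O(C)$ queries: repeat the simulation a constant number of times, and accept if the budget is exceeded. This preserves one-sided error.

The \emph{record} $\rho_i$ of sample $i$ is the list of its queries and answers so far, and its \emph{load} is the length of this list. Let $P(\rho)$ be the probability that a sample agrees with $\rho$. A node of $T$ is reached with probability $\prod_iP(\rho_i)$. To \emph{redraw} sample $i$ is to draw new samples, one at a time, until one agrees with $\rho_i$, and to use it as sample $i$ from then on. This needs room for one sample.

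\begin{lemma}[Redrawing]\label{lem:redraw}
Suppose that we run $T$, and before each step redraw a set of samples that depends only on the answers so far. Then every node is reached with its original probability. The redraws at load at most $L$ cost at most $q^32^L$ queries in expectation.
\end{lemma}

\begin{proof}
By induction on the steps, conditioned on the current node the samples are independent, and sample $i$ is distributed as $P$ conditioned on $\rho_i$. A redraw preserves this, which proves the first claim.

Fix a time and an index $i$. A redraw costs at most $q/P(\rho_i)$ in expectation, and $\rho_i$ is distributed as in a run without redraws. In such a run, fix all the other samples. What remains up to the given time is a binary decision tree on sample $i$. It has at most $2^L$ leaves of depth at most $L$, and a leaf $\rho$ is reached with probability $P(\rho)$. The expected cost is thus at most $q2^L$. Sum over the times and indexes.
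\end{proof}

\paragraph{Guesses}
Instead of making a query, a simulation may \emph{guess} its answer, forking into two \emph{threads}. It later \emph{resolves} the guesses about a sample. To do so it redraws the sample from the record that preceded the first guess, makes the postponed queries, and discards the threads that they contradict.

In the end one thread survives. It is a run of $T$ with redraws, whose queries were made in a different order, and so its leaf has the right distribution. Explicitly, the draws that serve the path to a given leaf are independent, and the probabilities that they give the answers on this path multiply to $\prod_iP(\rho_i)$.

A thread with unresolved guesses $\beta$ is a run of the tree obtained from $T$ by hard-wiring $\beta$, and Lemma \ref{lem:redraw} applies to that tree too. So if each thread makes at most $B$ guesses, and redraws only at load at most $L$, then all threads together cost $\poly(q)2^{B+L}$ in expectation.

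\paragraph{Plans}
Sometimes we need advance information about the leaf. We then assign to each leaf a \emph{plan} from a set $\Phi$. An \emph{attempt} picks a uniform plan, and stops any thread that has no leaf with this plan below it. If the surviving thread was stopped, we make a new attempt. An attempt outputs each leaf with $1/|\Phi|$ times its original probability. The simulation is therefore exact, and it takes $|\Phi|$ attempts in expectation.

\subsection{Property building blocks}

Our constructions have an integer parameter $L=L(n)$ that tends to infinity, and all claims about them are for sufficiently large $n$.

Let $\mathcal C\subseteq\bits^\nu$, where $\nu=(L+4)2^{L+4}$, consist of the tables of all polynomials of degree less than $2^L$ over $\mathrm{GF}(2^{L+4})$, written in binary. Any $2^L$ bits of a uniform codeword are uniform and independent. By Hoeffding's inequality, a uniform word is within distance $\frac14$ of $\mathcal C$ with probability at most $2^{\nu/16}e^{-\nu/8}=o(1)$. By fast interpolation, $\mathcal C$ is recognized by a circuit of size $2^L\poly(L)$.

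\begin{lemma}[Short PCPs of proximity \cite{Din07,GM07}; see {\cite[Section 2]{BFLR20}}]\label{lem:pcpp}
Let a set of strings be recognized by a circuit of size $s$. Then each member $c$ has a proof $\pi_c$ of length $s\cdot\poly(\log s)$, and for each $\delta>0$ there is a non-adaptive verifier with $O(1/\delta)$ queries, such that the following holds. The verifier always accepts $(c,\pi_c)$. If $c$ is $\delta$-far from the set, then for every $\pi$ it rejects $(c,\pi)$ with probability at least $\frac9{10}$.
\end{lemma}

Let $\ell=2^L\poly(L)$ be the proof length for $\mathcal C$. For a further parameter $D\le n$, put $b=\ceil{8\ln(10D)}$. A \emph{type} is an element of $\bits^b$.

\begin{definition}[Hint scheme]
A \emph{card} is a pair of a type and a \emph{hint} in $\bits^H$. A \emph{hint scheme} assigns to each \emph{secret} $\pi\in\bits^\ell$ a nonempty family of \emph{decks}. A deck is a set of cards in which every type occurs. The scheme is \emph{short} if it has $2^{\poly(n)}$ decks and $H+2b\nu\le n^{1-\Omega(1)}$.
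\end{definition}

\begin{definition}[Decoder]\label{def:decoder}
A \emph{decoder} gets $\delta>0$, a list of positions in $[\ell]$, and query access to samples from a distribution over cards. It first runs a \emph{setup} with at most $q_0(\delta)$ queries, which ignores the list and may \emph{give up}. Unless it gave up, it then returns $\pi'_u$ for each listed $u$, at a cost of $q_1$ queries each. Here $\pi'$ is a string that is determined by the samples of the setup. We require the following.
\begin{itemize}
\item If the input is supported on a deck for $\pi$, then $\pi'=\pi$.
\item If fewer than $D$ types occur in the input, then the decoder always gives up.
\item If every set of fewer than $D$ types has probability at most $1-\delta$, then the decoder gives up with probability at most $\frac1{10}$.
\end{itemize}
\end{definition}

\begin{definition}[Hiding]
A \emph{source} is a randomly chosen distribution over cards, in which the type is always uniform. A scheme is \emph{$Q$-hiding} in a model if there are a \emph{dummy} source $R_\perp$ and, for each $\pi$, a source $R_\pi$ that is always supported on a deck for $\pi$, as follows. For every $Q$-query algorithm in the model, its answers on $R_\pi$ and on $R_\perp$ are within variation distance $\frac1{10}$.
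\end{definition}

We usually specify a scheme by its sources, and take their possible supports as the decks. In proofs of hiding, a sample \emph{arrives} when it is first queried, so at most $Q$ samples arrive.

Our decoders give up exactly when they fail to find $D$ samples of distinct types. They search for them in one of two ways.

\begin{observation}\label{obs:types}
The last two requirements of Definition \ref{def:decoder} are met by a \emph{block search}, which tries up to $\ceil{3\delta^{-D}}$ blocks of $D$ consecutive samples. They are also met by a \emph{stream search}, which goes over up to $\ceil{10D/\delta}$ samples and skips those whose type it has already seen.
\end{observation}

\begin{proof}
Both searches fail if fewer than $D$ types occur. Under the hypothesis of the last requirement, each sample has a new type with probability at least $\delta$, as long as fewer than $D$ types were collected. So a block succeeds with probability at least $\delta^D$, and the stream needs at most $D/\delta$ samples in expectation.
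\end{proof}

\subsection{Reduction from hint schemes to properties}

\begin{lemma}[Lifting]\label{lem:lift}
For every short hint scheme there is a property that satisfies the following.
\begin{enumerate}
\item A decoder in one of our models gives, for every $\eps$, a one-sided $\eps$-test in that model with $q_0(\eps/2)+O((b+q_1)/\eps)+\poly(\eps^{-1})$ queries.
\item If the scheme is $Q$-hiding in one of our models and $Q\le2^L$, then every $\frac1{10}$-test in that model makes more than $Q$ queries.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n'$ be the largest multiple of $b\nu$ with $2n'+H\le n$. Split each string into two parts of length $n'$ and a third part, whose relative length is $\eta\le n^{-\Omega(1)}$. The \emph{type}, the \emph{word} and the \emph{hint} of a string are the first $b$, $\nu$ and $H$ bits of the three parts, respectively. A string is \emph{$c$-regular} if its first part consists of copies of its type, and its second part consists of copies of $c$.

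A distribution has the property if it is supported on a set $Z$ of one of two kinds:
\begin{itemize}
\item[(i)] the $c$-regular strings with a type in $J$, where $c\in\bits^\nu$ and $J$ is a set of fewer than $D$ types;
\item[(ii)] the $c$-regular strings whose card lies in a given deck for $\pi_c$, where $c\in\mathcal C$.
\end{itemize}

\paragraph{The test}
Suppose first that $\eps<4\eta$, so that $n\le\poly(\eps^{-1})$. There are $2^{\poly(n)}$ sets $Z$, and an $\eps$-far input gives each of them probability at most $1-\eps$. It suffices to read $\poly(n)/\eps$ samples in full, and to accept if some $Z$ contains all of them.

Now let $\eps\ge4\eta$, and let $c$ be the word of the first sample. For each of $\ceil{12/\eps}$ further samples, check $c$-regularity at a uniform position of the first two parts, and reject if a check fails. Then run the verifier of Lemma \ref{lem:pcpp} on $c$, and let the decoder answer its proof queries, both with $\delta=\eps/2$. Accept if the decoder gives up or the verifier accepts. All queries outside the decoder are non-adaptive and can be made first, so the test is in the decoder's model.

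An input with the property passes the checks. For kind (i) the decoder gives up. For kind (ii) it gives up or supplies $\pi_c$. In all cases the test accepts.

Let $P$ be $\eps$-far, and condition on $c$. Obtain $P'$ by making every string $c$-regular, keeping its type and its third part. If this changes more than $\eps n/4$ bits in expectation, then the checks reject with probability at least $\frac9{10}$. Otherwise $P'$ is $\frac34\eps$-far from the property, which has two consequences.

First, every set of fewer than $D$ types has probability at most $1-\eps/2$, since otherwise conditioning $P'$ on it would reach kind (i) at a cost below $\eps/2$. Second, $c$ is $\eps/2$-far from $\mathcal C$. Otherwise we could replace $c$ by a nearest codeword $c'$, and each hint by one from a fixed deck for $\pi_{c'}$, reaching kind (ii) at a cost of at most $\eps/4+\eta\le\eps/2$. The string $\pi'$ is independent of the verifier's coins, so the test rejects with probability at least $(\frac9{10})^2>\frac23$.

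\paragraph{The lower bound}
A word $c$ and a source define an input made of $c$-regular strings, padded with zeros. Let $D_{\rm yes}$ use a uniform $c\in\mathcal C$ and the source $R_{\pi_c}$. Let $D_{\rm no}$ use a uniform $c\in\bits^\nu$ and the source $R_\perp$.

Inputs from $D_{\rm yes}$ have the property. Under $D_{\rm no}$, with probability $1-o(1)$ the word is $\frac14$-far from $\mathcal C$, and then the input is at distance at least $\frac14\cdot\frac{n'}n$ from kind (ii). A uniform type is within distance $\frac14$ of a given set of fewer than $D$ types with probability at most $De^{-b/8}\le\frac1{10}$. So the input is at distance at least $\frac9{40}\cdot\frac{n'}n$ from kind (i). Both distances exceed $\frac1{10}$, because $n'/n\to\frac12$.

For a fixed $c$, a test is an algorithm on cards in the same model. Hence replacing $R_{\pi_c}$ by $R_\perp$ in $D_{\rm yes}$ changes the acceptance probability of a $Q$-query test by at most $\frac1{10}$. The cards are now independent of $c$, and at most $2^L$ bits of $c$ are read, so making $c$ uniform changes nothing. A test would need a difference of $\frac13-o(1)$.
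\end{proof}

\section{The locally-bounded and forward-only models}\label{sec:low}

The two lowest gaps give a simple illustration of Lemma \ref{lem:lift}.

\begin{theorem}\label{th:low}
Let $(\mathsf A,\mathsf B)$ be $(\LB,\NA)$ or $(\WM_1,\LB)$, and let $L=\floor{\frac15\log n}$. There is a property with a one-sided $\eps$-test in $\mathsf A$ that makes $L+\poly(\eps^{-1})$ queries, for which every $\frac1{10}$-test in $\mathsf B$ makes more than $2^L$ queries.
\end{theorem}

\begin{proof}
A table \emph{locked by} $w\in\bits^{L+4}$ has $2^{L+4}$ entries in $\bits^\ell$. Entry $w$ is $\pi$, and the others are uniform. In the dummy source, entry $w$ is uniform too. The two sources behave identically until such an entry is queried.

For the first pair let $D=1$. All cards carry the same uniform $w$ and the same table locked by it. The decoder reads $w$ from one sample and then looks in its table.

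For the second pair let $D=2$, and choose an independent uniform $w_i$ for each type $i$. The hint of type $i$ contains $w_i$, and a table locked by $w_j$ for each $j\ne i$. The decoder reads $j$ and $w_j$ from its first sample, and then uses a stream search to find another type.

Both schemes are short. In both, when an algorithm in $\mathsf B$ runs on the dummy source, its queries to a table are independent of the word that locks it. So it hits a locked entry with probability at most $2^L/2^{L+4}$. Apply Lemma \ref{lem:lift}.
\end{proof}

\section{The constant memory model}\label{sec:mem}

\subsection{The committee scheme}

The scheme has parameters $h,d,\lambda,\mu\ge1$, and $D=h+d$.

\begin{definition}[Committee scheme]
A \emph{name} is a pair of a type and a \emph{key} in $\bits^\lambda$. A \emph{committee} is a set $A$ of $h$ names with distinct types. A \emph{request} is a triple $(A,I,w)$, where $I$ is a set of $d$ types that do not occur in the committee $A$, and $w=(w_i)_{i\in I}$ with $w_i\in\bits^\mu$. The source $R_\pi$ is chosen as follows.
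\begin{itemize}
\item For each committee $A$ and each type $i$ that does not occur in it, choose an independent uniform \emph{password} $W_i(A)\in\bits^\mu$. A request is \emph{correct} if $w_i=W_i(A)$ for all $i\in I$.
\item Independently for each request, give each member of its committee a \emph{share} in $\bits^\ell$. The $h$ shares are uniform, subject to their XOR being $\pi$ if the request is correct.
\end{itemize}
A sample has a uniform name $(i,a)$. Its hint contains $a$, all the passwords $W_i(\cdot)$, and all the shares of $(i,a)$. The dummy source is the same, without the constraint on the shares.
\end{definition}

The whole source is described by $2^{O(h(\lambda+b)+d(\mu+b)+L)}$ bits. So for some absolute constant $c_0>0$, the scheme is short whenever
\begin{equation}\label{eq:short}
h(\lambda+b)+d(\mu+b)+L\le c_0\log n.
\end{equation}

The decoder finds $D$ samples of distinct types. It reads the keys of the first $h$, which define $A$, and reads $W_i(A)$ from the other $d$. It now knows a correct request, and gets any bit of $\pi$ with $q_1=h$ queries. Apart from the search, the setup costs $h\lambda+d\mu$ queries. With a block search the decoder is in $\WM_{h+d}$. With a stream search it is in $\SM_{h+1}$, since it can drop a sample after reading its password.

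\begin{lemma}[No opened request lemma]\label{lem:committee}
The variation distance between the answers that a $Q$-query algorithm gets on $R_\pi$ and on $R_\perp$ is at most
\begin{enumerate}
\item $Q2^{-\mu}+Q(Q2^{-\lambda})^r$, if the algorithm is in $\SM_k$, $d=1$ and $h=k-1+r$ with $r\ge1$;
\item $Q2^{-\mu(d-2k)}+Q^22^{-\lambda}$, if the algorithm is in $\WM_k$, $h=1$ and $d>2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We reveal the name of each sample when it arrives, and a whole password or share when one of its bits is queried. A correct request is \emph{opened} when all of its $h$ shares have been read. Until this happens, each newly read share is uniform under both sources. It thus suffices to bound the probability of an opening under $R_\perp$. There, the unread passwords and the names of future samples are uniform and independent of everything seen so far.

\paragraph{Item 1}
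The probability of reading a share of a correct request while its password is still unread is at most $Q2^{-\mu}$. If this does not happen, then all the shares of an opened request are read after its password.

Consider a step that reads some $W_i(A)$. It is addressed to a sample of type $i$, whose name is not in $A$. At most $k-1$ other samples that have arrived are in memory, so we can fix $r$ names in $A$ that none of them has. For their shares to be read later, all $r$ names must occur among future samples. This has probability at most $(Q2^{-\lambda})^r$. Take a union bound over the steps.

\paragraph{Item 2}
With probability at least $1-Q^22^{-\lambda}$, no sample arrives with a name $\alpha$ for which some $W_i(\{\alpha\})$ was already read. Suppose that no such sample has arrived so far, and that a step reads the share of $(\{\alpha\},I,w)$ from a sample $x$.

Every password $W_i(\{\alpha\})$ with $i\in I$ that is known was then read from another sample, between two queries to $x$. In $\WM_k$, the index of such a sample differs from that of $x$ by less than $k$. There are at most $2k-2$ such samples, and each holds the passwords of one type. So at least $d-2k$ of the $d$ passwords are unread, and the request is correct with probability at most $2^{-\mu(d-2k)}$. Again take a union bound over the steps.
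\end{proof}

\subsection{Tight separation of consecutive memories}

\begin{theorem}\label{th:lower}
Fix $k,r\ge1$. For some $L=\Theta(\log n)$, there is a property with a one-sided weak $(k+r)$-memory $\eps$-test that makes
\[\Bigl(k+r+1+\frac{k-1}r\Bigr)L+\poly(\eps^{-1})\]
queries, for which every strong $k$-memory $\frac1{10}$-test makes more than $2^L$ queries. The polynomial and the hidden constants depend on $k$ and $r$.
\end{theorem}

\begin{proof}
Use the committee scheme with $h=k-1+r$, $d=1$, $\mu=L+5$ and $\lambda=L+\ceil{(L+5)/r}$. Take $L$ to be a small enough multiple of $\log n$ for \eqref{eq:short} to hold. For $Q=2^L$, both terms in item 1 of Lemma \ref{lem:committee} are at most $\frac1{32}$. The decoder with a block search is in $\WM_{k+r}$, and
\[h\lambda+\mu=\Bigl((k-1+r)\bigl(1+\tfrac1r\bigr)+1\Bigr)L+O(h)=\Bigl(k+r+1+\frac{k-1}r\Bigr)L+O(h).\]
Apply Lemma \ref{lem:lift}.
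\end{proof}

For $r=1$ the coefficient of $L$ is $2k+1$. The next theorem shows that it cannot be lowered, even if the test may use strong memory.

\begin{theorem}\label{th:sim-one}
A strong $(k+1)$-memory tree with $q$ queries can be simulated with strong $k$-memory, using $2^{q/(2k+1)+O(\sqrt q\log q)}$ expected queries.
\end{theorem}

\begin{proof}
We may assume that $k<q$. Let $L=\ceil{q/(2k+1)}$. View the memory of $T$ as $k+1$ \emph{cells}. At its first query, a sample is put in a cell that is empty or whose previous sample was dropped.

\paragraph{The plan}
We claim that every leaf has two cells $c\ne c'$ and a time $t$ such that each of $c,c'$ gets at most $L$ steps up to time $t$, and $c$ gets at most $L$ steps afterwards.

If some cell gets at most $L$ steps in total, take it as $c$, with $t=0$. Otherwise, the $k$ cells other than the least used one get fewer than $2kL$ steps together. So each of the two least used cells gets between $L$ and $2L$ steps. Let $t$ be the first time at which one of them has had $L$ steps. Call it $c$, and call the other $c'$. This proves the claim.

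A sample outside $c$ is \emph{big} if it gets more than $\sqrt q$ steps on the path to the leaf, and \emph{small} otherwise. A big sample has up to two \emph{events}. It \emph{enters} just before its first step, and it \emph{leaves} just before the next sample is put in its cell. The plan consists of $c,c',t$, the set of big samples, and the sequence of events after time $t$. There are at most $\sqrt q$ big samples, and hence $2^{O(\sqrt q\log q)}$ plans.

\paragraph{An attempt}
Up to time $t$, hold the samples of the $k-1$ cells other than $c$ and $c'$. Answer each step in $c$ or $c'$ by a redraw, using the remaining room. At time $t$, keep only the big samples that currently occupy cells, redrawing the one in $c'$ if it is big. All these redraws are at load at most $L$.

After time $t$, guess every step in $c$. This makes at most $L$ guesses in a thread. Answer steps to big samples from memory, and steps to small samples by redraws. All threads that are not stopped meet the same events in the same order. So we can advance each thread up to its next event, then perform that event once for all of them, by drawing or dropping a sample, and repeat.

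The big samples that we hold lie in distinct cells other than $c$, so there are at most $k$ of them. When a thread queries a small sample, one of these $k$ cells has no big sample, and so there is room for the redraw.

Finally, drop everything and resolve the guesses in order along the surviving thread. The samples of $c$ are used one after another. The one that was there at time $t$ is redrawn at load at most $L$, and the later ones are fresh.

By Subsection \ref{sec:simtools}, an attempt costs $\poly(q)2^{L+\sqrt q}$ in expectation. Multiply this by the number of plans.
\end{proof}

\subsection{Exponential separation of weak and strong memories}

The next separation holds even for windows that are almost as long as the query complexity of the strong test.

\begin{theorem}\label{th:weak}
For some $L=\Theta(\log n)$, there is a property with a one-sided strong $2$-memory $\eps$-test that makes
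\[3L+O\Bigl(\frac{L}{\eps\log L}\Bigr)+\poly(\eps^{-1})\]
queries, for which every weak $k$-memory $\frac1{10}$-test with $k\le L/\log^3L$ makes more than $2^L$ queries.
\end{theorem}

\begin{proof}
It suffices to treat $k=\floor{L/\log^3L}$. Use the committee scheme with
\[h=1,\qquad d=\ceil{L/\log^2L},\qquad\lambda=2L+5,\qquad\mu=\ceil{\frac{L+5}{d-2k}}.\]
Then $b=O(\log L)$, $db=O(L/\log L)$ and $d\mu=L+O(L/\log L)$. So \eqref{eq:short} holds when $L$ is a small enough multiple of $\log n$. For $Q=2^L$, both terms in item 2 of Lemma \ref{lem:committee} are at most $\frac1{32}$. The decoder with a stream search is in $\SM_2$, and its setup costs $\lambda+d\mu+O(db/\delta)$. Apply Lemma \ref{lem:lift}.
\end{proof}

\subsection{Almost linear lower bound}

\begin{theorem}\label{th:linear}
Fix $k\ge1$ and $0<\gamma<1$. There is a property with a one-sided weak $(k+1)$-memory $\eps$-test that makes $O(k^2\gamma^{-2}\log n)+\poly(\eps^{-1})$ queries, for which every strong $k$-memory $\frac1{10}$-test makes $\Omega(n^{1-\gamma})$ queries. The polynomial depends on $k$ and $\gamma$.
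\end{theorem}

A hint can no longer have an entry for each committee. Instead, every two samples of different types share a mask, through a sparse version of Blom's key distribution scheme \cite{Blo84}. The analysis moves a parity defect away from the samples in memory, as in the pebble game of Cai, F\"urer and Immerman \cite{CFI92}. The masks protect a short password, which opens the proof in the spirit of the locking schemes of \cite{KPT97}.

\subsubsection*{The scheme}

Let
\[D=k+1,\quad L=\floor{(1-\gamma)\log n},\quad Q=2^L,\quad N=2^{\ceil{(1+\gamma)L}},\quad t=\ceil{2+1/\gamma}.\]
Identify $[N]$ with $\mathbb F_2^{\log N}$, and let $\Gamma=[N]^t$, a vector space over $\mathbb F_2$. Pad the secret with zeros to length $N$.

The vectors below have coordinates in $[t]\times[N]$. A \emph{key} $a\in[N]^t$ defines the $0/1$ vector $v_a$ with ones at $(1,a_1),\dots,(t,a_t)$. Let $z$ be the indicator vector of $\{1\}\times[N]$. Then $z^\top v_a=1$ for every $a$.

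The source $R_\pi$ makes the following choices, each uniformly subject to the stated constraints.
\begin{itemize}
\item A password $p=(p_1,\dots,p_t)\in\Gamma$.
\item Functions $f_1,\dots,f_t:[N]\to\mathbb F_2$ with $\sum_lf_l(u+p_l)=\pi_u$ for every $u\in[N]$.
\item Independently for each set $I$ of $D$ types: elements $\sigma_i\in\Gamma$ for $i\in I$ with $\sum_{i\in I}\sigma_i=p$, and $tN\times tN$ matrices $M_{ij}$ with entries in $\Gamma$, for distinct $i,j\in I$, with $M_{ji}=M_{ij}^\top$. We omit $I$ from the notation.
\end{itemize}
A sample has a uniform type $i$ and a uniform key $a$. For each $I\ni i$ it chooses its own \emph{labels} $\xi_j\in\Gamma$, $j\in I\setminus\{i\}$, uniformly subject to
\begin{equation}\label{eq:labels}
\sum_{j\in I\setminus\{i\}}\xi_j=\sigma_i.
\end{equation}
Its hint contains $a$, the functions $f_1,\dots,f_t$, and the \emph{tables} $T_{ij}=M_{ij}v_a+\xi_jz$ for all such $I$ and $j$. The dummy source is the same, without the constraint on $f_1,\dots,f_t$.

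The hint has length $O(N\log N)$, where $N\le2n^{1-\gamma^2}$, and the source is described by $\poly(n)$ bits. So the scheme is short.

The decoder uses a block search. It finds samples whose types form a set $I$, and reads their keys $a^i$, $i\in I$. It then computes
\[\sum_{i\ne j}v_{a^j}^\top T_{ij}=\sum_{i\ne j}v_{a^j}^\top M_{ij}v_{a^i}+\sum_{i\in I}\sigma_i=p,\]
where the terms of $(i,j)$ and $(j,i)$ cancel. This takes $O(D^2t^2\log N)$ queries. Each bit of $\pi$ then takes $t$ more.

\subsubsection*{The password is hidden}

Fix a deterministic $Q$-query algorithm in $\SM_k$. Its \emph{transcript} lists the answers, the type and key of every sample that arrives, and the whole of every table entry that is queried. A coordinate is \emph{used} once it is in the support of $v_a$ for the key $a$ of a sample that has arrived, or once some table was queried at it. A transcript is \emph{good} if, whenever a sample arrives, the support of its key vector has an unused coordinate. We fix one such coordinate for each sample, and call it \emph{fresh}.

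\begin{lemma}\label{lem:uniform}
Under $R_\perp$, conditioned on any good transcript, $p$ is uniform.
\end{lemma}

\begin{proof}
Fix a good transcript, and let $x_1,x_2,\dots$ be its samples in order of arrival. Fix $\Delta\in\Gamma$. For each $I$ we construct a translation of the $\sigma_i$, the matrices and the labels, which depends only on the transcript and $\Delta$. It adds $\Delta$ to $\sum_i\sigma_i$, and it preserves \eqref{eq:labels}, the relations $M_{ji}=M_{ij}^\top$, and every table entry that was read.

Together, these translations are a bijection between the random choices that give the transcript with password $p$ and those that give it with password $p+\Delta$. The choices are uniform, and $f_1,\dots,f_t$ are independent of $p$, so this proves the lemma.

\paragraph{A move}
Fix an index $s$. Call $x_1,\dots,x_{s-1}$ \emph{old}, and the other samples \emph{new}. Define a vector $\phi$ over $\mathbb F_2$ as follows. Start with $z$, and go over the new samples in order. For a sample with key $a$, flip $\phi$ at its fresh coordinate if this is needed to get $\phi^\top v_a=0$. This coordinate is in no earlier key, so the earlier equations are kept.

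The resulting $\phi$ agrees with $z$ on all coordinates that were used before $x_s$ arrived. In particular $\phi^\top v_a=1$ for old keys. The symmetric matrix $B=zz^\top+\phi\phi^\top$ therefore satisfies
\[Bv_a=z\quad\text{for new keys},\qquad Bv_a=z+\phi\quad\text{for old keys}.\]

For distinct $i,j\in I$, the \emph{move} $(s,i,j)$ adds $\Delta B$ to $M_{ij}$ and to $M_{ji}$. It also adds $\Delta$ to the label $\xi_j$ of each new sample of type $i$, and to the label $\xi_i$ of each new sample of type $j$.

The tables of the new samples do not change. Among the old samples, only those of types $i$ and $j$ change, and only at coordinates that were unused when $x_s$ arrived. So the move preserves the transcript, provided that no old sample of type $i$ or $j$ is queried after $x_s$ arrives.

\paragraph{The translation}
Begin by adding $\Delta$ to one of the $\sigma_i$. We maintain the following invariant for some type $i\in I$ and some index $s$, initially $s=1$.
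\begin{quote}
Equation \eqref{eq:labels} is off by $\Delta$ for the samples of type $i$ with index at least $s$, and holds for all other samples. No sample of type $i$ with index below $s$ is queried after $x_s$ arrives.
\end{quote}
If no sample violates \eqref{eq:labels}, we are done. Otherwise raise $s$ to the index of the first one that does, which keeps the invariant. When $x_s$ arrives, at most $k-1$ old samples are in memory. So one of the $k$ types $j\in I\setminus\{i\}$ has no old sample in memory, and the move $(s,i,j)$ preserves the transcript. After this move the invariant holds for $j$ and $s$. The first violation now has a larger index, because $x_s$ has type $i$. Hence the process ends.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:linear})]
Conditioned on $p$, the constraints on $f_1,\dots,f_t$ involve disjoint $t$-tuples of values. So $R_\pi$ and $R_\perp$ behave identically until, for some $u$, all $t$ values $f_l(u+p_l)$ have been read. We bound the probability of this under $R_\perp$.

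Each block $\{l\}\times[N]$ has at most $2Q$ used coordinates, and the key of an arriving sample is uniform. So the transcript fails to be good with probability at most $Q(2Q/N)^t$. Given a good transcript, Lemma \ref{lem:uniform} bounds the probability for each $u$ by $(Q/N)^t$. Since $Q/N\le2^{-\gamma L}$ and $\gamma t\ge1+2\gamma$, the total is at most
\[Q(2Q/N)^t+N(Q/N)^t\le2^{t-2\gamma L}+2^{1-\gamma L}=o(1).\]
Thus the scheme is $2^L$-hiding in $\SM_k$. Apply Lemma \ref{lem:lift}.
\end{proof}

\section{The fully adaptive model}\label{sec:full}

Both simulations in this section have a threshold $L$, and call a sample \emph{heavy} once its load exceeds $L$. They start in the \emph{basic mode}, which holds the heavy samples and answers every other step by a redraw. As long as there are at most $k-1$ heavy samples, this fits in strong $k$-memory. By Lemma \ref{lem:redraw}, it costs $\poly(q)2^L$ in expectation.

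\subsection{Simulation for every memory size}

\begin{theorem}\label{th:sim-full}
For every $k\ge1$, a tree with $q$ queries can be simulated with strong $k$-memory, using $\poly(q)2^{q/(k+2)}$ expected queries. The polynomial does not depend on $k$.
\end{theorem}

\begin{proof}
Let $L=\ceil{q/(k+2)}$. To \emph{cache} a sample for the next $L$ or fewer steps is to make every query that $T$ might address to it during these steps, whatever the answers are, and then to drop it. This takes fewer than $2^L$ queries.

We first reach time $(k+1)L$ with all the heavy samples in memory, unless $T$ ends earlier. Run the basic mode until this time, or until the next step would make a $k$th sample $x$ heavy. In the latter case at least $kL$ steps have passed, so at most $L$ remain before time $(k+1)L$. Using the free room, redraw each sample other than $x$ and the heavy ones, and cache it for these steps. Then redraw $x$, hold it, and run $T$ up to time $(k+1)L$. The $k$ samples in memory have now had more than $kL$ steps, so no other sample is heavy.

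At most $L$ steps are left. Cache the samples in memory for these steps. Then redraw and cache the other samples one at a time, and finish the run from the cached answers. All redraws are at load at most $L$, so Lemma \ref{lem:redraw} gives the theorem.
\end{proof}

\subsection{Improved simulation for large memories}

\begin{theorem}\label{th:sim-large}
Let $k\ge400$ and $r=\lfloor\sqrt k/20\rfloor$. A tree with $q$ queries can be simulated with strong $k$-memory, using $q^{O(k)}2^{q/(k+r)}$ expected queries.
\end{theorem}

\begin{proof}
Let $L=\ceil{q/(k+r)}$ and $m=\floor{k/(4r)}\ge4\sqrt k$. All leaves with fewer than $k$ heavy samples get one plan, which is to use the basic mode. Consider any other leaf.

\paragraph{The plan}
Call a sample \emph{large} if it gets more than $L/2$ steps on the path to the leaf. The first $k$ samples to become heavy leave fewer than $rL$ steps for the others, so there are at most $k+2r-1$ large samples.

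Take the first $4mr\le k$ samples to become heavy, and split them in this order into $2m$ groups of size $2r$. The \emph{period} of a group runs from the step that makes its first member heavy to the step that makes its last member heavy. Its \emph{excess} is the total number of steps that its members get beyond the first $L$ of each.

The periods are disjoint, so their lengths add up to at most $q\le2kL$. The excesses add up to at most $rL$. Average the sum of these two normalized quantities over the first $m$ groups. This gives a group $F$ whose period $J$ has length at most $4kL/m$, and whose excess is at most $2rL/m\le L/40$. Among the last $m$ groups, some group $G$ gets at most $4kL/m^2\le L/4$ steps during $J$.

The plan consists of the set of large samples, $F$, $G$ and $J$. There are $q^{O(k)}$ plans.

\paragraph{An attempt}
Use the basic mode until $J$ starts. At that time fewer than $k/2$ samples are heavy, and none of them is in $F\cup G$. Hold all the large samples outside $G$, redrawing those that are not in memory. There are at most $k-1$ of them. From now on, each thread uses the remaining room to answer steps to non-large samples by redraws.

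During $J$, guess the steps to $G$. During and after $J$, guess the steps to each member of $F$ beyond its first $L$. Answer all other steps to large samples from memory.

Advance all threads to the end of $J$. In every thread that was not stopped, all members of $F$ are now heavy, so we can drop them. In their place, redraw the members of $G$ from their records at the start of $J$, which are common to all threads. Resolve the guesses about $G$, keep $G$ in memory, and run the remaining threads to the end.

Finally, drop everything and resolve the guesses about $F$ in order along the surviving thread. When we reach the first guess about a member of $F$, we redraw it from its first $L$ answers and hold it. This needs room for $2r\le k$ samples.

Each thread makes at most $L/2$ guesses, and its own redraws are at load at most $L/2$. All other redraws are made along the surviving thread, at load at most $L$. So an attempt costs $\poly(q)2^L$ in expectation.
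\end{proof}

\subsection{Simultaneous separation from all constant memories}

\begin{theorem}\label{th:all}
There is a property with a one-sided fully adaptive $\eps$-test that makes $O(\eps^{-1}\log n)+\poly(\eps^{-1})$ queries, such that for every $k\le\sqrt{\log n}$, the best strong $k$-memory $\frac1{10}$-test makes $n^{\Theta(1/k)}$ queries. All constants are absolute.
\end{theorem}

\begin{proof}
Let $\kappa=\floor{\sqrt{\log n}}$ and $D=\kappa+1$. For each $k\le\kappa$, take the committee scheme with $h=k$, $d=1$, $\lambda=2\floor{L/k}+5$ and $\mu=\floor{L/k}+5$, over the set of types defined by this $D$. Lemma \ref{lem:committee} does not depend on the number of types, so this scheme is $2^{\floor{L/k}}$-hiding in $\SM_k$.

Form a single scheme from the decks of all these schemes, prefixing each hint with its $k$ and padding the hints to a common length. The left side of \eqref{eq:short} is $O(L+\kappa b)$ for every $k$. So the union is short when $L$ is a small enough multiple of $\log n$, and it keeps all the hiding guarantees.

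Its decoder finds $D$ samples of distinct types by a stream search, and reads $k$ from the first hint, treating an invalid value as $1$. It then runs the committee decoder on the first $k+1$ samples. The setup costs $O(L+\kappa b/\delta)$, and $q_1\le\kappa$.

Lemma \ref{lem:lift} gives the test and the lower bounds $2^{\floor{L/k}}=n^{\Omega(1/k)}$. Applying Theorem \ref{th:sim-full} to this test gives the upper bounds $\poly(\log n)\,n^{O(1/k)}=n^{O(1/k)}$.
\end{proof}

It remains to collect the bounds.

\begin{proof}[Proof (of Theorem \ref{th:main})]
Suppose that a property has a $\frac1{10}$-test in $\mathsf A$ with $(\rho+o(1))L$ queries, where $L\to\infty$, and needs more than $2^L$ queries in $\mathsf B$. Then $g(\mathsf A,\mathsf B)\ge1/\rho$.

Item 1 follows from Theorem \ref{th:lower} with $r=1$, Theorem \ref{th:sim-one}, and $\WM_{k+1}\subseteq\SM_{k+1}$. Item 2 follows from Theorem \ref{th:weak}, Theorem \ref{th:sim-full} with memory $1$, and $\SM_1\subseteq\WM_k$. In item 3, the lower bound is Theorem \ref{th:lower} with $r=\lceil\sqrt k\rceil$, and the upper bound is given by Theorems \ref{th:sim-full} and \ref{th:sim-large}. Item 4 follows from Theorem \ref{th:low} and the bound $g\le1$.
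\end{proof}

\end{document}
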